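# Sums of products of trace functions without Goursat's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Fouvry, Kowalski and Michel's *A study in sums of products*. The Goursat–Kolchin–Ribet criterion, and the framework built on it, are replaced by one observation: the highest root of $\mathfrak{sl}_r$ or $\mathfrak{sp}_r$ is a sum of two fundamental weights, and so determines them. We also weaken the hypothesis on the characteristic, and show by a counterexample that the remaining hypothesis cannot be dropped.

## 1. Introduction

### 1.1. The theorem

Fix primes $\ell\ne p$ and identify $\overline{\mathbf Q}_\ell$ with $\mathbf C$. Put $\psi(x)=e^{2\pi ix/p}$, and let $\mathcal L_{\psi(f)}$ denote the associated Artin–Schreier sheaves. Unless stated otherwise, isomorphisms of sheaves are geometric and are taken on a dense open set. Write $\mathcal F\sim\mathcal G$ if $\mathcal F\simeq\mathcal G\otimes\mathcal L$ with $\mathcal L$ of rank one. Write $\mathcal F^{+1}=\mathcal F$, and $\mathcal F^{-1}=\mathcal F^\vee$ for the dual.

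Following [FKM], a middle-extension $\overline{\mathbf Q}_\ell$-sheaf $\mathcal F$ on $\mathbf A^1_{\mathbf F_p}$, pure of weight $0$ and of rank $r\ge2$, is **bountiful** if:

- its geometric monodromy group is $\mathrm{SL}_r$ or $\mathrm{Sp}_r$;
- the only $\gamma\in\mathrm{PGL}_2(\overline{\mathbf F}_p)$ with $\gamma^*\mathcal F\sim\mathcal F$ is $\gamma=1$.

Suppose the group is $\mathrm{SL}_r$ with $r\geq 3$. An element $\xi$ with $\xi^*\mathcal F\sim\mathcal F^\vee$ is called a **special involution**. If it exists, the second condition shows that it is unique and that $\xi^2=1$. Also $\xi\neq1$, because $\mathrm{SL}_r$ preserves no nonzero bilinear form, even up to scalars.

Let $\gamma_1,\dots,\gamma_k\in\mathrm{PGL}_2(\overline{\mathbf F}_p)$ and $\varepsilon_1,\dots,\varepsilon_k\in\{\pm1\}$, with $k\geq1$. Put $m(\gamma)=\sum_{i:\,\gamma_i=\gamma}\varepsilon_i$, and define $d$ and $e(\gamma)$ as follows.

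| Case | Monodromy | $d$ | $e(\gamma)$ |
|---|---|---|---|
| I | $\mathrm{Sp}_r$ (including $\mathrm{SL}_2$) | $2$ | $m(\gamma)$ |
| II | $\mathrm{SL}_r$, $r\ge3$, no special involution | $r$ | $m(\gamma)$ |
| III | $\mathrm{SL}_r$, $r\ge3$, special involution $\xi$ | $r$ | $m(\gamma)-m(\xi\gamma)$ |

Call the data $(\gamma_i,\varepsilon_i)$ **normal** if $d\nmid e(\gamma)$ for some $\gamma$. In the three cases, this is what [FKM, Definition 1.3] calls "normal", "$r$-normal" and "$r$-normal with respect to $\xi$".

**Theorem 1.** *Let $\mathcal F$ be bountiful, let $h\in\mathbf F_p$, and put*
$$
\mathcal T=\bigotimes_{i=1}^k\gamma_i^*\mathcal F^{\varepsilon_i}\otimes\mathcal L_{\psi(hX)},
\qquad H=H^2_c(\mathbf A^1_{\overline{\mathbf F}_p},\mathcal T).
$$

*(a) If the data are normal, then $H=0$.*

*(b) If $h\neq0$, then $H=0$, provided that $p\nmid r$ in Case III.*

This is the main theorem [FKM, Theorem 1.5], with a sharper condition on $p$. The proof in [FKM] assumes $p>r$ in Case III. We need no condition for (a), and only $p\nmid r$ for (b).

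The statement printed in [FKM] attaches "$p>r$" only to the clause $h=0$, although its proof uses that assumption for $h\ne0$. Read literally, it therefore also asserts (b) in Case III when $p\mid r$. That assertion is false, as we show in §5. Theorem 1 contains every other case of the printed statement, and formula (4) below computes $\dim H$ without exception.

### 1.2. Previous proofs

The proof in [FKM] rests on Katz's Goursat–Kolchin–Ribet criterion [K2, Proposition 1.8.2], which builds on [Ko] and [Ri]. That route has four stages.

1. Ribet's lemma reduces the independence of many monodromy groups to that of two.
2. Goursat's lemma turns a dependence between two of them into an isomorphism of simple Lie algebras.
3. The classification of such isomorphisms (Katz's "Goursat-adapted" condition) and Schur's lemma turn this into a relation between the sheaves.
4. One classifies the irreducible objects of the Tannakian category generated by the sheaves, and decides which of them occur in a tensor product [FKM, §§2 and 4].

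The later exposition [FKMS1] also quotes Katz's criterion. The recent work [FKMS2, §3] generalizes the criterion to many more monodromy groups, again starting from Goursat's lemma. These are the simplest treatments I know.

### 1.3. What is new

Sections 2 and 3 contain the whole proof of Theorem 1. It treats all the factors at once, by comparing highest weights and counting dimensions. It uses no reduction to two factors, no Goursat lemma, no classification of automorphisms and no Tannakian classification. Its inputs are textbook facts on algebraic groups and highest weights, and the description of $H^2_c$ by coinvariants.

The statement of Lemma 2 below is a known special case of Katz's criterion. The contribution is its direct proof, together with the sharpened and corrected form of Theorem 1.

Some ideas are borrowed. Producing a twist by Schur's lemma is classical, and the determinant argument in §3 is from [FKM]. Rajan [Ra, §2] recovers representations from their symmetric powers by comparing highest weights. He also recovers them, up to twist and duality, from their adjoints, using his unique factorization theorem for tensor products. We do not need that theorem, because our weights are fundamental.

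## 2. The density lemma

We work over $\overline{\mathbf Q}_\ell$. Representations are finite-dimensional, and representations and characters of topological groups are continuous.

Recall that an irreducible module over a semisimple Lie algebra is determined by its highest weight. The fundamental weights are linearly independent, and those of a direct sum are those of its summands (see [H, §§13, 20]). We also use the following fact.

> $(\ast)$ For $\mathfrak s=\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, the highest weights $\lambda$ of $V$ and $\lambda^*$ of $V^\vee$ are fundamental, and the adjoint module $\mathfrak s$ is irreducible of highest weight $\lambda+\lambda^*$.

Indeed, in the usual diagonal coordinates $t_i$, these three weights are $t_1,\,-t_r,\,t_1-t_r$ for $\mathfrak{sl}_r$, and $t_1,\,t_1,\,2t_1$ for $\mathfrak{sp}_r$.

**Lemma 2.** *Let $V_1,\dots,V_n$ be representations of a topological group $\Gamma$, each of dimension at least $2$. Suppose that the Zariski closure $S_i$ of the image of $\Gamma$ in $\mathrm{GL}(V_i)$ is $\mathrm{SL}(V_i)$ or $\mathrm{Sp}(V_i)$. Suppose also that, for $i\ne j$, the representation $V_j$ is not a twist of $V_i$ or of $V_i^\vee$ by a character. Then the image of $\Gamma$ is Zariski dense in $S=S_1\times\dots\times S_n$.*

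*Proof.* Let $G\subset S$ be the Zariski closure of the image, and let $\mathfrak g\subset\bigoplus\mathfrak s_i$ be its Lie algebra, where $\mathfrak s_i=\operatorname{Lie}S_i$. Each projection $G\to S_i$ is onto, hence so is $\mathfrak g\to\mathfrak s_i$. The radical of $\mathfrak g$ therefore has zero image in every $\mathfrak s_i$, so $\mathfrak g$ is semisimple. Each projection identifies a simple summand of $\mathfrak g$ with $\mathfrak s_i$ and kills the other summands.

Fix a Cartan subalgebra and positive roots for $\mathfrak g$. By $(\ast)$, the $\mathfrak g$-modules $V_i$, $V_i^\vee$ and $\mathfrak s_i$ are irreducible, with highest weights
$$\lambda_i,\qquad\lambda_i^*,\qquad\lambda_i+\lambda_i^*,$$
where $\lambda_i$ and $\lambda_i^*$ are fundamental weights of $\mathfrak g$.

Let $i\ne j$, and let $W$ be $V_i$ or $V_i^\vee$. Suppose $W$ and $V_j$ had the same highest weight. By Schur's lemma, $\operatorname{Hom}_{\mathfrak g}(W,V_j)$ would be a line spanned by an isomorphism. Since $\Gamma$ normalizes $\mathfrak g$, it would act on this line by a character $\chi$. This gives $V_j\simeq W\otimes\chi$, contrary to hypothesis.

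Hence $\lambda_j\notin\{\lambda_i,\lambda_i^*\}$. By linear independence of the fundamental weights,
$$\lambda_j+\lambda_j^*\neq\lambda_i+\lambda_i^*\qquad(i\neq j).$$
So $\mathfrak s_1,\dots,\mathfrak s_n$ are pairwise non-isomorphic irreducible quotients of the $\mathfrak g$-module $\mathfrak g$. They all occur in a composition series, whence
$$\dim G=\dim\mathfrak g\ \geq\ \sum_i\dim\mathfrak s_i=\dim S.$$
Since $S$ is connected, $G=S$. ∎

## 3. Proof of Theorem 1

Choose a dense open $U\subset\mathbf A^1_{\overline{\mathbf F}_p}$ on which the finitely many sheaves below are lisse, and regard them as representations of $\Gamma=\pi_1(U)$. Removing finitely many points does not change $H^2_c$, so the coinvariant formula [D, 1.4.1] gives
$$H\simeq\mathcal T_\Gamma(-1).\tag{1}$$

**Grouping the factors.** Let $\delta_1,\dots,\delta_n$ be the distinct elements among the $\gamma_i$. In Case III, if both $\gamma$ and $\xi\gamma$ occur, keep only one of them. Put $V_j=\delta_j^*\mathcal F$. Its monodromy group $S_j$ is the same as that of $\mathcal F$.

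Let $i\ne j$. A relation $V_j\sim V_i^{\pm1}$ would give $(\delta_j\delta_i^{-1})^*\mathcal F\sim\mathcal F^{\pm1}$. Since $\mathcal F$ is bountiful, and self-dual in Case I, this forces $\delta_j=\delta_i$ or, in Case III, $\delta_j=\xi\delta_i$. Both are excluded. By Lemma 2, the image of $\Gamma$ is dense in $S=\prod S_j$.

In Case III, write $\xi^*\mathcal F\simeq\mathcal F^\vee\otimes\mathcal L$. Taking determinants shows that $\mathcal L^{\otimes r}$ is trivial, and pulling back gives $(\xi\delta_j)^*\mathcal F\simeq V_j^\vee\otimes\delta_j^*\mathcal L$. In every case, therefore,
$$
\mathcal T\simeq T\otimes\chi\psi_h,\qquad
T=\bigotimes_{j=1}^n V_j^{\otimes a_j}\otimes(V_j^\vee)^{\otimes b_j},\qquad a_j-b_j=e(\delta_j).\tag{2}
$$
Here $\psi_h$ is the character given by $\mathcal L_{\psi(hX)}$. In Cases I and II, $\chi=1$. In Case III, $\chi=\bigotimes_j(\delta_j^*\mathcal L)^{\otimes m(\xi\delta_j)}$, so $\chi^r=1$.

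**Vanishing.** Suppose $H\neq0$. By (1) and (2), there is a line in $T^\vee$ on which $\Gamma$ acts by $\chi\psi_h$. By density, this line is stable under $S$. As $S$ has no nontrivial characters,
$$S\text{ fixes this line pointwise, and }\chi\psi_h=1.\tag{3}$$

(a) Let $\zeta$ be a primitive $d$-th root of unity. The scalar $\zeta\in S_j$ acts on $T^\vee$ as $\zeta^{-e(\delta_j)}$, so (3) gives $d\mid e(\delta_j)$ for all $j$. Every nonzero value of $e$ is of the form $\pm e(\delta_j)$. Hence the data are not normal.

(b) If $h\ne0$, then $\psi_h$ has order $p$. By (3), so does $\chi$. This is possible only in Case III with $p\mid r$. ∎

**The exact dimension.** The same argument gives, for every $p$ and $h$,
$$
\dim H=\begin{cases}M&\text{if }\chi\psi_h=1,\\0&\text{otherwise,}\end{cases}
\qquad M=\prod_{j}\dim\bigl((V_j^\vee)^{\otimes a_j}\otimes V_j^{\otimes b_j}\bigr)^{S_j}.\tag{4}
$$
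If the data are not normal, then $M\geq1$. To construct an invariant, pair as many copies of $V_j$ with copies of $V_j^\vee$ as possible. Then use the symplectic form or the determinant on the remaining copies, $d$ at a time.

## 4. The exponential sums

For completeness, we carry out the standard deduction of [FKM, Corollaries 1.6 and 1.7], with explicit constants.

Let $K$ be the trace function of $\mathcal F$, and put $K_{+1}=K$ and $K_{-1}=\overline K$. Let $c$ be the conductor of $\mathcal F$: the sum of its rank, its number of singular points and its Swan conductors. In particular $r\le c$.

**Corollary 3.** *Suppose that all $\gamma_i$ lie in $\mathrm{PGL}_2(\mathbf F_p)$, and put*
$$\mathscr S=\sum_{x}\psi(hx)\prod_{i=1}^kK_{\varepsilon_i}(\gamma_ix),$$
*where $x$ runs over the elements of $\mathbf F_p$ that are not poles of any $\gamma_i$.*

*(i) Under either hypothesis of Theorem 1, $|\mathscr S|\le2kc\,r^k\sqrt p$.*

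*(ii) Suppose that $h=0$ and that the arithmetic and geometric monodromy groups of $\mathcal F$ coincide. In Case III, suppose also that $\xi^*\mathcal F\simeq\mathcal F^\vee$ over $\mathbf F_p$. Then $|\mathscr S-Mp|\le3kc\,r^k\sqrt p$.*

*Proof.* Let $\Sigma$ consist of $\infty$ and the singular points of $\mathcal F$. Put $s=|\Sigma|$, and let $w$ be the sum of the Swan conductors of $\mathcal F$, so that $s+w\le c$. Take $U=\mathbf A^1\setminus\bigcup_i\gamma_i^{-1}\Sigma$. It omits at most $ks+1$ points of $\mathbf P^1$.

The slopes of a tensor product are bounded by the largest slope of a factor. Hence the Swan conductors of $\mathcal T$ sum to at most $r^k(kw+1)$. Since $H^0_c$ vanishes on $U$, the Grothendieck–Ogg–Shafarevich formula gives
$$\dim H^1_c(U_{\overline{\mathbf F}_p},\mathcal T)\le\dim H+r^k(ks-1)+r^k(kw+1)\le\dim H+kc\,r^k.$$

By Deligne [D, 3.3.1], the Frobenius eigenvalues on this space have modulus at most $\sqrt p$. By [D, 1.8.1], $|K|\le r$ everywhere, so the points outside $U$ contribute at most $ks\,r^k$ to $\mathscr S$. The trace formula now gives
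$$|\mathscr S-\operatorname{tr}(\mathrm{Frob}\mid H)|\le(\dim H+2kc\,r^k)\sqrt p.$$
This proves (i).

In (ii), the isomorphism (2) holds over $\mathbf F_p$ with $\chi\psi_h=1$, and the arithmetic fundamental group acts on $T$ through $S$. It thus acts trivially on $T_\Gamma=T_S$. By (1), Frobenius acts on $H$ as multiplication by $p$. Finally, $\dim H=M\le r^k$. ∎

## 5. The condition in Case III cannot be dropped

**Proposition 4.** *Let $p$ be odd and let $r$ be a positive odd multiple of $p$. There is a bountiful sheaf of rank $r$ in Case III for which $H\ne0$ for some data with $k=4$ and $h\neq0$.*

*Proof.* Let $\mathcal K$ be the Kloosterman sheaf of rank $r$, normalized to have weight $0$, and let $\xi x=-x$. We use the following results of Deligne and Katz [K1, Chapters 4 and 7, and Theorem 11.1].

- The sheaf $\mathcal K$ is lisse on $\mathbf G_m$.
- Inertia at $0$ acts unipotently, with a single Jordan block.
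- Inertia at $\infty$ acts irreducibly, with all slopes equal to $1/r$.
- Since $pr$ is odd, $\xi^*\mathcal K\simeq\mathcal K^\vee$ and the geometric monodromy group is $\mathrm{SL}_r$.

*The sheaf $\mathcal K$ is bountiful.* This is stated in [FKM, §3], and we check that it holds when $p\mid r$. Suppose $\gamma^*\mathcal K\simeq\mathcal K\otimes\mathcal L$. The local monodromy of $\mathcal K$ is scalar on $\mathbf G_m$, reducible but not scalar at $0$, and irreducible at $\infty$. Twisting preserves these properties, so $\gamma x=ax$ for some $a$.

Now $\mathcal L\subset\gamma^*\mathcal K\otimes\mathcal K^\vee$. Hence $\mathcal L$ is lisse on $\mathbf G_m$, and it is unipotent, so unramified, at $0$. Its slope at $\infty$ is an integer at most $1/r$, hence zero. So $\mathcal L$ is geometrically trivial.

Choose $\mathbf F_q$ containing $a$, and let $\kappa$ be the trace function of $\mathcal K$ on $\mathbf F_q^\times$. By geometric irreducibility and purity, $\kappa(ax)=\alpha\kappa(x)$ for a constant $\alpha$ with $|\alpha|=1$. The Mellin transform of $\kappa$ is $q^{-(r-1)/2}$ times the $r$-th power of a Gauss sum. Its squared modulus is therefore $q$ at nontrivial characters and $q^{1-r}$ at the trivial one. Parseval's formula gives
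$$\sum_{x\in\mathbf F_q^\times}\kappa(bx)\overline{\kappa(x)}=q\,\mathbf 1_{b=1}-t\qquad(b\in\mathbf F_q^\times),$$
where $t=1+q^{-1}+\dots+q^{1-r}<q/2$. If $a\neq1$, comparing absolute values at $b=a$ and $b=1$ gives $t=q-t$, a contradiction. So $\gamma=1$.

*The counterexample.* Put $\mathcal F=\mathcal K\otimes\mathcal L_{\psi(X^2)}$. Its geometric monodromy group lies in $\mathrm{SL}_r$, because $p\mid r$. Twisting does not change commutators, so this group also contains $[\mathrm{SL}_r,\mathrm{SL}_r]=\mathrm{SL}_r$. As $\mathcal F\sim\mathcal K$, the sheaf $\mathcal F$ is bountiful with special involution $\xi$.

Take
$$(\gamma_1x,\dots,\gamma_4x)=(x,\,-x,\,x+1,\,-x-1),\qquad(\varepsilon_i)=(1,1,-1,-1),\qquad h=4\ne0.$$
With $\mathcal A=\mathcal K\otimes\gamma_3^*\mathcal K$, we obtain
$$\mathcal T\simeq\mathcal A\otimes\mathcal A^\vee\otimes\mathcal L_{\psi(2X^2-2(X+1)^2+4X)}\simeq\mathcal A\otimes\mathcal A^\vee,$$
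since the polynomial is the constant $-2$. The trace is a nonzero invariant linear form on $\mathcal A\otimes\mathcal A^\vee$, so $H\ne0$ by (1). ∎

This example does not affect [FKM, Corollary 1.6], which assumes $p>r$ throughout its $\mathrm{SL}_r$ case.
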